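# A short proof of the Ferrari–Occelli theorems on time correlations in last passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari and Occelli proved that the two-time covariance of exponential last passage percolation converges. They also proved that its first correction at nearby times $\tau$ and $1$ is universal, with error $O((1-\tau)^{1-\delta})$. We give a short proof of these results for all their initial conditions, together with their stationary formula and their small-$\tau$ expansion. The core is an inequality on the finite lattice that uses only the Burke property and the lower tail of one point-to-point passage time. It gives the error $O((1-\tau)|\log(1-\tau)|)$.

## 1. Introduction

### 1.1 The model

Put independent $\mathrm{Exp}(1)$ weights on $\mathbb Z^2$. For integers $x,t$, write $(x,t)$ for the lattice point with Cartesian coordinates $(t+x,t-x)$. Let $G(y,s;x,t)$ be the largest weight of an up-right path from $(y,s)$ to $(x,t)$, omitting the first vertex. It is $-\infty$ if there is no such path.

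A *profile* is a function $f:\mathbb Z\to[-\infty,\infty)$ with $f(0)=0$, independent of the weights. Its height function is
$$h^f_t(x)=\max_y\,[f(y)+G(y,0;x,t)].$$
The *exit point* $Z^f_t(x)$ is the rightmost maximizer. All profiles use the same weights.

Let $\alpha_k,\beta_k$ be further independent $\mathrm{Exp}(1)$ variables. For $0<\rho<1$ define a two-sided walk by
$$S^\rho(0)=0,\qquad S^\rho(k)-S^\rho(k-1)=\frac{\alpha_k}{1-\rho}-\frac{\beta_k}{\rho},$$
and put $S=S^{1/2}$. The *standard profiles* are the initial conditions of [FO19]:

- the droplet, where $f=-\infty$ away from $0$;
- $f=\sigma S$ for a fixed $\sigma\ge0$. This is flat for $\sigma=0$ and stationary for $\sigma=1$.

For $0<\tau\le1$ and $w_\tau\in\mathbb R$, set
$$\chi_N(\tau)=\frac{h^f_{\lfloor\tau N\rfloor}(\lfloor w_\tau(2N)^{2/3}\rfloor)-4\tau N}{2^{4/3}N^{1/3}}.$$

### 1.2 The results we cite

We use three classical facts. All three are also inputs to [FO19], and no result of that paper is used.

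**(B) Burke property** [BCS06, Lemma 4.2]. Start from $S^\rho$ and define the height in the same way at every lattice point on or above the initial line. Along a down-right lattice path, the increments across edges (oriented right or up) are independent. They are $\mathrm{Exp}(1-\rho)$ on horizontal edges and $\mathrm{Exp}(\rho)$ on vertical edges. In particular,
$$h^{S^\rho}_t(y+\cdot)-h^{S^\rho}_t(y)\overset d=S^\rho .$$
The cited lemma is stated for a quadrant. Placing its corner far to the south-west gives this form.

**(T) Lower tail** ([Jo00] with [LR10, Theorem 2]; see [EGO22] for a derivation from (B)). Let $\gamma(x,t)=(\sqrt{t+x}+\sqrt{t-x})^2$. There are $C,c>0$ such that, for $t\ge1$, $|x|\le 3t/4$ and $s\ge0$,
$$\mathbb P\big(G(0,0;x,t)\le\gamma(x,t)-st^{1/3}\big)\le Ce^{-cs}.$$

**(A) Limits at one time.** For the droplet, flat and stationary profiles, the linearly interpolated process $2^{-4/3}t^{-1/3}[h^f_t(u(2t)^{2/3})-4t]$ converges in law, locally uniformly in $u$. The limits are, respectively,
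$$\mathcal A^f(u)=\mathcal A_2(u)-u^2,\qquad 2^{1/3}\mathcal A_1(2^{-2/3}u),\qquad \mathcal A_{\rm stat}(u).$$
The Airy$_2$ process $\mathcal A_2$ is stationary and invariant under reflection. See [BP08, BFPS07, BFP10, CFP12] for the finite-dimensional laws and [Pi17a] for tightness.

Fact (A) is used only to identify limits in Section 4.

### 1.3 The theorems

Let $B$ be a standard two-sided Brownian motion independent of $\mathcal A_2$, and let
$$\xi_w=\sup_u\{\sqrt2B(u)+\mathcal A_2(u)-(u-w)^2\}.$$

**Theorem 1.** Let $0<\tau<1$ and fix $K\ge 1$.

**(a) Convergence.** For the droplet, flat and stationary profiles, $(\chi_N(\tau),\chi_N(1))$ converges in law, with all joint moments, to
$$\begin{aligned}
\chi(\tau)&=\tau^{1/3}\mathcal A^f(\tau^{-2/3}w_\tau),\\
\chi(1)&=\sup_u\Big\{\tau^{1/3}\mathcal A^f(\tau^{-2/3}u)+(1-\tau)^{1/3}\tilde{\mathcal A}_2\Big(\frac{u-w_1}{(1-\tau)^{2/3}}\Big)-\frac{(u-w_1)^2}{1-\tau}\Big\},
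\end{aligned}$$
where $\tilde{\mathcal A}_2$ is an independent Airy$_2$ process. In particular, the covariance converges.

**(b) Stationary formula.** Put $\tilde w=(1-\tau)^{-2/3}(w_1-w_\tau)$. For the stationary profile,
$$2\operatorname{Cov}(\chi(\tau),\chi(1))=\operatorname{Var}\xi_{w_1}+\tau^{2/3}\operatorname{Var}\xi_{\tau^{-2/3}w_\tau}-(1-\tau)^{2/3}\operatorname{Var}\xi_{\tilde w}.$$

**(c) Universality at close times.** Let $f$ be any standard profile, and let $(\chi(\tau),\chi(1))$ be any subsequential limit in law. As $\tau\to1$, uniformly in $|w_1|,|\tilde w|\le K$,
$$\operatorname{Var}(\chi(1)-\chi(\tau))=(1-\tau)^{2/3}\operatorname{Var}\xi_{\tilde w}+O\big((1-\tau)|\log(1-\tau)|\big).$$
For the profiles in (a), $2\operatorname{Cov}(\chi(\tau),\chi(1))$ therefore equals
$$\operatorname{Var}\mathcal A^f(w_1)+\tau^{2/3}\operatorname{Var}\mathcal A^f(\tau^{-2/3}w_\tau)-(1-\tau)^{2/3}\operatorname{Var}\xi_{\tilde w}$$
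up to the same error.

**(d) Distant times.** For the droplet, with $w_\tau=\hat w\tau^{2/3}$ and $|\hat w|,|w_1|\le K$, as $\tau\to0$,
$$\operatorname{Cov}(\chi(\tau),\chi(1))=\tau^{2/3}\,\mathbb E\Big[\mathcal A_2(\hat w)\sup_u\{\sqrt2B(u)+\mathcal A_2(u)-u^2\}\Big]+O(\tau\log^2\tau).$$

Parts (a)–(d) contain Theorem 2.2, Corollary 2.4, Theorem 2.5 and Theorem 2.6 of [FO19]. The errors stated there are $O((1-\tau)^{1-\delta})$ and $O(\tau^{1-\delta})$ for every $\delta>0$. A footnote there offers $O((1-\tau)/\ln(1-\tau))$ as a reformulation of the first. We read this as a misprint for the error in (c).

Parts (c) and (d) both follow from one finite inequality.

**Theorem 2.** Fix a standard profile $f$ and $K,p\ge1$, and let $\varphi(z)=\operatorname{sgn}(z)|z|^p$. There are $C,r_0,\varepsilon_0>0$ with the following property. Let the integers $N,n,r,x,y$ satisfy
$$N=n+r,\qquad r\ge r_0,\qquad 0<\varepsilon:=r/N\le\varepsilon_0,\qquad |x|\le KN^{2/3},\qquad|x-y|\le Kr^{2/3}.$$
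For a profile $g$, put $X^g=r^{-1/3}[h^g_N(x)-h^g_n(y)-4r]$. Then
$$\mathbb E\,|\varphi(X^f)-\varphi(X^S)|\le C\varepsilon^{1/3}\log(1/\varepsilon).$$

### 1.4 Previous work and what is new

Ferrari and Spohn [FS16] predicted these asymptotics, and Ferrari and Occelli [FO19] proved them. To my knowledge, theirs is the only previous proof of (c) with both the exact constant and the error exponent $1-\delta$. It uses kernel estimates for flat, half-flat and one-sided models, and localization arguments that depend on the profile. It also truncates the variational problem on the scale $(1-\tau)^{2/3}$ and estimates the resulting errors in $L^2$.

Basu and Ganguly [BG18] and Basu and Shen [BS23] prove finite-size bounds, the latter for more general profiles. These determine the leading term up to constant factors. The convergence in law in (a) can also be obtained from the much deeper convergence to the directed landscape [DV21].

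Like [FO19], we trap the height increments between those of two stationary models. This idea is due to Cator and Pimentel [CP15]. Pimentel [Pi17a, Pi17b] extended it to general profiles, and controlled the nonnegative gap between the two stationary profiles by its mean.

The difficulty is that the two bounding walks are different, and the time increment is not monotone in their steps. In their half-space sequel [FO24], Ferrari and Occelli obtain the error exponent $1-\delta$ when the earlier point is on the boundary, and $11/15-\delta$ otherwise. They attribute the loss to a lack of information on the joint law of the two walks. In full space that joint law is known, and it underlies the local stationarity theorem of [BBS20]. We do not need it.

The present proof is shorter for three reasons.

1. **We split the maximum at the earlier point.** Each half is monotone in the steps. The error is then dominated by a nonnegative variable whose mean involves only one stationary model at a time.
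2. **A convexity inequality bounds that mean by one-point moments.** Nothing has to be localized on the scale $(1-\tau)^{2/3}$.
3. **One lemma gives all height and exit point tails for all profiles.** It uses no kernel estimates.

Theorem 2, which is uniform down to time gaps of order one, also appears to be new. We do not claim that the logarithms are necessary.

Below, $C$, $c$ and $t_0$ are positive constants depending only on $K$, $\sigma$ and $p$.

## 2. Three lemmas

The first lemma collects standard consequences of planarity [CP15, Pi17a, Pi17b].

**Lemma 3.** Fix $t$ and $x\le x'$, and suppose the heights below are finite. Then $Z^f_t(x)\le Z^f_t(x')$. Moreover,
$$h^f_t(x')-h^f_t(x)\le h^g_t(x')-h^g_t(x)\tag{1}$$
if either (i) $Z^f_t(x')\le Z^g_t(x)$, or (ii) $f,g$ are finite and $g-f$ is nondecreasing.

*Proof.* Drop the time arguments. For $y\le y'$, paths from $y$ to $x'$ and from $y'$ to $x$ must meet. Exchanging their final pieces gives
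$$G(y;x')+G(y';x)\le G(y;x)+G(y';x').\tag{2}$$
If $y=Z^f(x')<y'=Z^f(x)$, adding $f(y)+f(y')$ to (2) shows that $y'$ is also a maximizer for $x'$. This contradicts the choice of $y$ as the rightmost one.

Now let $y=Z^f(x')$ and $y'=Z^g(x)$, so that
$$h^f(x')+h^g(x)=f(y)+g(y')+G(y;x')+G(y';x).$$
If $y\le y'$, apply (2). Otherwise we are in case (ii), and $f(y)+g(y')\le g(y)+f(y')$. Either way the right side is at most $h^f(x)+h^g(x')$. ∎

The mean slope of $S^\rho$ and its characteristic velocity are
$$m(\rho)=\frac1{1-\rho}-\frac1\rho,\qquad v(\rho)=\frac{1-2\rho}{\rho^2+(1-\rho)^2}.$$
Note that $m'\ge8$ and $2|\rho-\frac12|\le|v(\rho)|\le4|\rho-\frac12|$.

**Lemma 4.** Let $f$ be standard and $\rho=\frac12$, or let $f=S^\rho$ with $\rho\in[\frac13,\frac23]$. For $t\ge t_0$, $|x-v(\rho)t|\le Kt^{2/3}$ and $s\ge0$,
$$\mathbb P\big(|h^f_t(x)-\gamma(x,t)|\ge st^{1/3}\big)+\mathbb P\big(|Z^f_t(x)|\ge st^{2/3}\big)\le Ce^{-cs}.$$

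*Proof.* Write $\theta=t^{-1/3}$, $\gamma=\gamma(x,t)$ and $G(y)=G(y,0;x,t)$. Since $|v(\rho)|\le3/5$, we have $|x|\le3t/4$ for large $t_0$. Define
$$D=\sup_y\,[f(y)-m(\rho)y-\theta|y|],\qquad T=\max_y\,[G(y)+m(\rho)y+2\theta|y|].$$
Evaluating at $y=0$ and at the exit point gives
$$G(0)\le h^f_t(x)\le D+T-\theta\,|Z^f_t(x)|.$$
So it suffices to show that $\theta(\gamma-G(0))$, $\theta D$ and $\theta(T-\gamma)$ have exponential upper tails. For the first, this is (T).

For the droplet, $D=0$. Otherwise $f(y)-m(\rho)y$ is a centered walk whose steps $\zeta$ satisfy $\mathbb Ee^{\lambda\zeta}\le e^{C\lambda^2}$ for small $|\lambda|$. For small $c$, the process $\exp(c\theta[f(y)-m(\rho)y-\theta|y|])$ is therefore a supermartingale in each direction from $0$. The maximal inequality gives $\mathbb P(\theta D>s)\le2e^{-cs}$.

For $T$ we use an identity of Rains [Ra00], with the proof of Emrah, Janjigian and Seppäläinen [EJS20]. Let $h^{a,b}$ be the height at $(x,t)$ for the profile equal to $S^a$ on $y\le0$ and to $S^b$ on $y\ge0$. To the right of $0$, only the first $i=t+x$ steps matter. A step of $S^b$ has density $b(1-b)e^{bz-\max(z,0)}$. By (B) on the vertical line through $(x,t)$, the variable $h^{a,a}-S^a(i)$ is a sum of $2t$ independent $\mathrm{Exp}(a)$ variables. Changing the parameter of those $i$ steps from $b$ to $a$ gives
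$$\begin{aligned}
\mathbb Ee^{(a-b)h^{a,b}}&=\Big[\frac{b(1-b)}{a(1-a)}\Big]^i\,\mathbb Ee^{(a-b)(h^{a,a}-S^a(i))}\\
&=\Big[\frac{b(1-b)}{a(1-a)}\Big]^i\Big(\frac ab\Big)^{2t}=\exp\int_b^a\mu(q)\,dq,
\end{aligned}\tag{3}$$
where $\mu(q)=\frac{t+x}{1-q}+\frac{t-x}q$.

We have $\min\mu=\gamma$ and $\mu'(\rho)=m'(\rho)(x-v(\rho)t)=O(t^{2/3})$. Also $\mu''\ge4t$ on $(0,1)$ and $\mu''\le Ct$ on $[\frac14,\frac34]$. Hence $\mu(q)\le\gamma+Ct^{1/3}$ for $|q-\rho|\le2\theta$.

Let $T_+$ and $T_-$ be the maxima in the definition of $T$ over $y\ge0$ and $y\le0$. Take $(a,b)=(\rho+2\theta,\rho+\theta)$ for $T_+$, and $(a,b)=(\rho-\theta,\rho-2\theta)$ for $T_-$. On the relevant half-line, the mean of the profile is at least $m(\rho)y+2\theta|y|$. Thus $T_\pm\le\mathbb E[h^{a,b}\mid\text{weights}]$. Jensen's inequality and (3) give $\mathbb Ee^{\theta(T_\pm-\gamma)}\le C$. ∎

We record two consequences. First, when $x=O(t^{2/3})$ we may center the height at $4t$, because $\gamma(x,t)=4t+O(t^{1/3})$. Second, for every profile in Lemma 4 except the droplet, the law of $Z^f_t(x)-x$ does not depend on $x$. Hence
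$$\mathbb P\big(|Z^f_t(x)-x+v(\rho)t|\ge st^{2/3}\big)\le Ce^{-cs}\qquad\text{for all }x\in\mathbb Z.\tag{4}$$
For the droplet, the exit point is $0$.

The *$f$-geodesic* to $(x,N)$ is the almost surely unique maximizing path from $(Z^f_N(x),0)$. Its position $U^f(x)$ at time $n$ attains the maximum in
$$h^f_N(x)=\max_u\,[h^f_n(u)+G(u,n;x,N)].\tag{5}$$
Also $Z^f_n(U^f(x))=Z^f_N(x)$. Indeed, $Z^f_N(x)$ is a maximizer for $(U^f(x),n)$, and every maximizer for that point is one for $(x,N)$.

**Lemma 5.** For standard $f$, $t_0\le n\le N$, $|x|\le KN^{2/3}$ and $s\ge0$,
$$\mathbb P\big(|U^f(x)|\ge sN^{2/3}\big)\le Ce^{-cs}.$$

*Proof.* Let the superscript $0$ denote the flat profile, and let $M\ge|x|$ be an integer. By Lemma 4 and (4), outside an event of probability $Ce^{-cM/N^{2/3}}$,
$$Z^f_N(x)\le M\le Z^0_N(2M)<3M\le Z^0_n(4M).$$
The $f$-geodesic to $(x,N)$ then starts and ends weakly to the left of the flat geodesic to $(2M,N)$. By uniqueness, geodesics cannot separate and meet again, so $U^f(x)\le U^0(2M)$. Next, $Z^0_n(U^0(2M))=Z^0_N(2M)<Z^0_n(4M)$, so $U^0(2M)<4M$ by Lemma 3. Reversing all signs gives the lower bound. ∎

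## 3. Proof of Theorem 2

Set
$$M=\lceil C_1N^{2/3}\log(1/\varepsilon)\rceil,\qquad\eta=4M/N,\qquad\theta=r^{-1/3},$$
where $C_1\ge1$ is chosen in Step 1. After choosing it, take $\varepsilon_0$ small and $r_0$ large, so that $n\ge N/2$, $|y|\le M\le n$, $\theta\le\frac16$ and
$$\eta/\theta\le8C_1\varepsilon^{1/3}\log(1/\varepsilon)\le\tfrac12.\tag{6}$$
The superscripts $\pm$ refer to the profiles $S^{1/2\pm\eta}$.

**Step 1: the good event.** Let $E$ be the event that, for both $g=f$ and $g=S$,
$$|U^g(x)|\le M,\qquad Z^-_n(M)\le-2M\le Z^g_n(-M),\qquad Z^g_n(M)\le2M\le Z^+_n(-M).$$
We have $\mp v(\frac12\pm\eta)\,n\ge2\eta n\ge4M$. So (4) and Lemma 5 give $\mathbb P(E^c)\le C\varepsilon^{cC_1}$, with $C,c$ independent of $C_1$.

Lemma 4 gives the crude bound $\|X^g\|_{2p}\le C\varepsilon^{-1/3}$. By Cauchy–Schwarz, for large enough $C_1$,
$$\mathbb E\big[|\varphi(X^f)-\varphi(X^S)|\,;E^c\big]\le C\varepsilon^{-p/3+cC_1/2}\le C\varepsilon^{1/3}.\tag{7}$$

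**Step 2: split the maximum at $y$.** For any profile $g$, put
$$F^g(u)=r^{-1/3}\big[h^g_n(u)-h^g_n(y)+G(u,n;x,N)-4r\big],$$
$$R^g=\max_{y\le u\le M}F^g(u),\qquad L^g=\max_{-M\le u\le y}F^g(u).$$
Let $g\in\{f,S\}$ and suppose $E$ occurs. Then $X^g=\max(R^g,L^g)$ by (5). Since exit points are monotone, Lemma 3(i) applies throughout $[-M,M]$. It shows that the increments of $h^g_n$ there lie between those of $h^-_n$ and $h^+_n$. Hence
$$R^-\le R^g\le R^+,\qquad L^+\le L^g\le L^-.$$
Now $\varphi$ is increasing, and $|\max(a,b)-\max(a',b')|\le|a-a'|+|b-b'|$. So on $E$,
$$|\varphi(X^f)-\varphi(X^S)|\le\big[\varphi(R^+)-\varphi(R^-)\big]+\big[\varphi(L^-)-\varphi(L^+)\big].$$
By Lemma 3(ii), both brackets are nonnegative on the whole probability space. Therefore
$$\mathbb E\big[|\varphi(X^f)-\varphi(X^S)|\,;E\big]\le\mathbb E\varphi(R^+)-\mathbb E\varphi(R^-)+\mathbb E\varphi(L^-)-\mathbb E\varphi(L^+).\tag{8}$$
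Each expectation on the right involves a single stationary model. Step 3 will show in passing that each is finite.

**Step 3: convexity.** Define
$$R(\lambda)=r^{-1/3}\max_{0\le k\le M-y}\big[S^{1/2+\lambda}(k)+G(y+k,n;x,N)-4r\big].$$
The passage times here are independent of everything up to time $n$. So (B) gives $R^\pm\overset d=R(\pm\eta)$.

For $|\lambda|\le\frac16$ and $k\ge0$, the derivative $\partial_\lambda S^{1/2+\lambda}(k)$ lies between $\frac94$ and $9$ times $\sum_{j=1}^k(\alpha_j+\beta_j)$. Thus $R$ is nondecreasing. Since $\theta-\eta\ge\theta/2$, we also get
$$S^{1/2+\eta}(k)-S^{1/2-\eta}(k)\le\frac{16\eta}\theta\big[S^{1/2+\theta}(k)-S^{1/2+\eta}(k)\big].$$
Take for $k$ a maximizer of $R(\eta)$, and use it as a competitor in $R(-\eta)$ and $R(\theta)$. This gives
$$R(\eta)-R(-\eta)\le\frac{16\eta}\theta\,[R(\theta)-R(\eta)].\tag{9}$$

Keeping only $k=0$ gives a lower bound $Y_0$ for $R(-\eta)$. Allowing all $k\in\mathbb Z$ gives an upper bound $Y_1$ for $R(\theta)$. By translation invariance of the weights,
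$$Y_0\overset d=r^{-1/3}[G(0,0;x-y,r)-4r],\qquad Y_1\overset d=r^{-1/3}\big[h^{S^{1/2+\theta}}_r(x-y)-4r\big].$$
Lemma 4 applies to both at time $r$, because $|v(\frac12+\theta)|\,r\le4r^{2/3}$. So $Q=\max(|Y_0|,|Y_1|)$ satisfies $\mathbb EQ^p\le C$.

All values of $R$ in (9) lie in $[-Q,Q]$, where $\varphi'\le pQ^{p-1}$. Hence
$$\mathbb E\varphi(R^+)-\mathbb E\varphi(R^-)=\mathbb E\big[\varphi(R(\eta))-\varphi(R(-\eta))\big]\le\frac{32p\,\eta}\theta\,\mathbb EQ^p\le C\,\frac\eta\theta.$$
The same argument, with $k\le0$ and the signs of $\eta$ and $\theta$ reversed, bounds $\mathbb E\varphi(L^-)-\mathbb E\varphi(L^+)$. Together with (6), (7) and (8), this proves Theorem 2. ∎

## 4. Proof of Theorem 1

We use two elementary observations.

*Reflection.* The map $(u,t)\mapsto(x-u,N-t)$ preserves the law of the weights and reverses paths. It turns $G(u,n;x,N)$ into $G(0,0;x-u,N-n)$, up to the two endpoint weights. These are bounded in every $L^p$. Their maximum over $O(N^{2/3})$ points is $O(\log N)$ in probability. So they vanish under our scaling.

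*Maxima.* Suppose $(Y_N,F_N)\Rightarrow(Y,F)$, where the continuous functions $F_N$ converge locally uniformly and have tight maximizers $U_N$. Then $(Y_N,\max F_N)\Rightarrow(Y,\sup F)$. For maxima over $[-M,M]$, this is the continuous mapping theorem. The restriction to $[-M,M]$ changes $\max F_N$ with probability at most $\mathbb P(|U_N|>M)$, so we may let $M\to\infty$.

**Proof of (a).** Put $n=\lfloor\tau N\rfloor$, $r=N-n$, $x=\lfloor w_1(2N)^{2/3}\rfloor$ and $y=\lfloor w_\tau(2N)^{2/3}\rfloor$. The two summands in (5) are independent processes in $u$. By (A) and reflection, their rescalings converge to the two processes in the formula for $\chi(1)$. Lemma 5 makes the rescaled maximizer tight, so $(\chi_N(\tau),\chi_N(1))$ converges in law. By Lemma 4 both coordinates have uniformly exponential tails, so all joint moments converge. ∎

**Proof of (b).** Apply the same argument to $h^S_t(z)=\max_k[S(k)+G(k,0;z,t)]$. Here Donsker's theorem handles $S$, whose steps have variance $8$, and Lemma 4 handles the maximizer. This recovers the known identity $\mathcal A_{\rm stat}(w)\overset d=\xi_w$.

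By (B) and (5),
$$X^S\overset d=r^{-1/3}[h^S_r(x-y)-4r],\qquad \mathbb EX^S=0.\tag{10}$$
For the mean, recall that $h^S_r(z)-S(r+z)$ is a sum of $2r$ variables with law $\mathrm{Exp}(\frac12)$. It follows that $2^{-4/3}X^S$ converges to $\xi_{\tilde w}$ with all moments. So for the stationary profile,
$$\operatorname{Var}(\chi(1)-\chi(\tau))=(1-\tau)^{2/3}\operatorname{Var}\xi_{\tilde w}.$$
Now use
$$2\operatorname{Cov}(Y,Y')=\operatorname{Var}Y+\operatorname{Var}Y'-\operatorname{Var}(Y'-Y).\tag{11}$$
∎

**Proof of (c).** Keep the same $n,r,x,y$. For $\tau$ near $1$ and large $N$, Theorem 2 applies with $2K$ in place of $K$.

Since $|a^2-b^2|\le\big|a|a|-b|b|\big|$, the case $p=2$ compares the second moments of $X^f$ and $X^S$. The case $p=1$ and (10) bound $|\mathbb EX^f|$. Hence
$$|\operatorname{Var}X^f-\operatorname{Var}X^S|\le C\varepsilon^{1/3}\log(1/\varepsilon).$$
Moreover,
$$\operatorname{Var}(\chi_N(1)-\chi_N(\tau))=2^{-8/3}\varepsilon^{2/3}\operatorname{Var}X^f.$$
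Let $N\to\infty$ along the given subsequence. The left side converges to $\operatorname{Var}(\chi(1)-\chi(\tau))$ by Lemma 4. Also $\varepsilon\to1-\tau$ and $2^{-8/3}\operatorname{Var}X^S\to\operatorname{Var}\xi_{\tilde w}$. This proves the variance formula. The covariance formula follows from (11) and (A). ∎

**Proof of (d).** Let $f$ be the droplet. This time put
$$r=\lfloor\tau N\rfloor,\qquad n=N-r,\qquad x=y=\lfloor w_1(2N)^{2/3}\rfloor,\qquad k=\lfloor w_\tau(2N)^{2/3}\rfloor.$$
Up to endpoint weights, reflection turns the pair $(h^f_r(k),h^f_N(x))$ into $(G(x-k,n;x,N),h^f_N(x))$. The variable
$$V=r^{-1/3}[G(x-k,n;x,N)-4r]$$
is independent of $h^f_n(x)$. So by (a),
$$\operatorname{Cov}(\chi(\tau),\chi(1))=2^{-8/3}\tau^{2/3}\lim_{N\to\infty}\operatorname{Cov}(V,X^f).\tag{12}$$

Let $\bar V=V-\mathbb EV$ and $W=X^f-X^S$. By Lemma 4, $\bar V$ has exponential tails. Theorem 2 with $p=1$ gives $\|W\|_1\le C\varepsilon^{1/3}\log(1/\varepsilon)$. With $p=2$ it gives $\|W\|_2\le C$, since $(a-b)^2\le2\big|a|a|-b|b|\big|$. Taking $\ell$ to be a large multiple of $\log(1/\varepsilon)$, we get
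$$|\operatorname{Cov}(V,W)|\le\ell\,\|W\|_1+\|\bar V\mathbf 1_{|\bar V|>\ell}\|_2\,\|W\|_2\le C\varepsilon^{1/3}\log^2(1/\varepsilon).$$
Here $\varepsilon\to\tau$. So replacing $X^f$ by $X^S$ in (12) costs $O(\tau\log^2\tau)$.

Finally, by (5),
$$X^S=r^{-1/3}\max_j\big[h^S_n(x-j)-h^S_n(x)+G(x-j,n;x,N)-4r\big].$$
By (B), the height differences form a copy of $S$ independent of the passage times. The maximizer has the law of $-Z^S_r(0)$, so it is tight on the scale $r^{2/3}$. As in (a),
$$2^{-4/3}(V,X^S)\Rightarrow\Big(\mathcal A_2(\hat w)-\hat w^2,\ \sup_u\{\sqrt2B(u)+\mathcal A_2(u)-u^2\}\Big),$$
with all moments. The second coordinate has mean zero by (10). Substituting into (12) proves (d). ∎
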